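# Two cities for the Bouchaud–Anderson model with arbitrary traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead and Pymar proved that the Bouchaud–Anderson model with Weibull potential localises on one site in probability, under several assumptions on the traps. We remove all assumptions on the traps and prove that, almost surely, two sites carry the mass at all large times. We obtain the same conclusion for double-exponential, lighter-tailed and bounded potentials when the traps are deep enough. For this whole class of potentials and every trap law, two islands of polylogarithmic size suffice almost surely. In dimensions one and two, arbitrarily quick sites can also cause complete localisation.

## 1. Introduction

Let $d\ge1$. Let $\xi$ and $\sigma$ be independent i.i.d. fields on $\mathbb Z^d$, with values in $\mathbb R$ and $(0,\infty)$ and joint law $\mathbf P$. Put $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$, and let $X$ be the walk with generator $\sigma^{-1}\Delta$. The Bouchaud–Anderson model (BAM) is the Feynman–Kac solution of $\partial_tu=\Delta(u/\sigma)+\xi u$ with $u(0,\cdot)=\mathbf 1_0$:
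$$u(t,y)=E_0\big[e^{\int_0^t\xi(X)};X_t=y\big],\qquad U(t)=\sum_yu(t,y),\qquad \mu_t=\frac{u(t,\cdot)}{U(t)}.$$
The case $\sigma\equiv1$ is the parabolic Anderson model (PAM). *Complete localisation* means that $\max_x\mu_t(x)\to1$ in probability.

### 1.1 Previous results

- Muirhead and Pymar [MP] proved complete localisation of the BAM for Weibull potentials. Their traps are bounded away from zero and have a regular density. In $d=1$ they also require a bound on the upper tail of $\sigma$.
- Muirhead, Pymar and dos Santos [MPS] proved it for double-exponential potentials in $d\ge2$, with traps unbounded and bounded away from zero. They conjectured almost sure localisation on two sites. They also suggested that heavy enough traps give complete localisation for lighter potentials.
- For the PAM, complete localisation is known for Pareto [KLMS], Weibull [ST, FM] and stretched double-exponential [Mu] potentials. To my knowledge, the almost sure two-site theorem is known only for Pareto potentials [KLMS].
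- For the double-exponential PAM, Biskup, König and dos Santos [BKS] proved concentration on one bounded island in probability, and conjectured an almost sure version with two islands. The earlier almost sure bound is $t^{o(1)}$ islands [GKM].
- Mass concentration for lighter tails is left open in [BKS, MPS]. Ding and Xu [DX] proved a one-island theorem in probability for hard Bernoulli obstacles.

### 1.2 New results

Write $\xi(x)=Q(\omega(x))$, with $Q$ nondecreasing and the $\omega(x)$ standard exponential. The only standing assumption is the following.

**(Reg)** There are $v_0,C_0>0$ such that $Q$ is differentiable on $[v_0,\infty)$ with $Q'>0$, and $C_0^{-1}\le Q'(v')/Q'(v)\le C_0$ whenever $v_0\le v\le v'\le2v$.

Nothing is assumed about the law of $\sigma$ or the lower tail of $\xi$. Put $\varrho(v)=vQ'(v)$. The following examples satisfy (Reg) for every $\alpha>0$.

| Potential | $\mathbf P(\xi>x)$ | $\varrho(v)$ |
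|---|---|---|
| Weibull | $\exp(-x^\alpha)$ | $v^{1/\alpha}/\alpha$ |
| double-exponential | $\exp(-e^{x/\alpha})$ | $\alpha$ |
| stretched or compressed double-exponential | $\exp(-e^{x^\alpha})$ | $(\log v)^{1/\alpha-1}/\alpha$ |
| bounded above | $\exp(-(-x)^{-\alpha})$, $x<0$ | $v^{-1/\alpha}/\alpha$ |

Given radii $k_t\ge0$, let $M_j(t)$ be the largest $\mu_t$-mass of a union of $j$ balls of radius $k_t$. Say that the model **localises at radius $k_t$** if all of the following hold:

- (a) $M_2(t)\to1$ almost surely as $t\to\infty$ through the reals;
- (b) $M_1(t)\to1$ in probability;
- (c) for every $\eta>0$, almost surely the set $\{t\le T:M_1(t)<1-\eta\}$ has Lebesgue measure at most $T^{o(1)}$.

At radius $0$, (b) is complete localisation and (a) is the two-cities theorem.

**Theorem 1 (two cities).** *The model localises at radius $0$ in each of the following cases.*

1. *For every $M>0$, $\ \log\mathbf P\big(\sigma(0)>M/\varrho(v)\big)=o(v)$ as $v\to\infty$.*
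2. *$d\le2$, $\ \liminf\varrho>0$, and $\operatorname{ess\,inf}\sigma(0)=0$.*

*In both cases $\liminf_t\max_x\mu_t(x)=1/2$ almost surely, so two sites are necessary in (a).*

Case 1 holds for **every trap law and every dimension** when $\varrho\to\infty$, and in particular for all Weibull potentials. This strengthens the main theorem of [MP], and (a) is new even for the Weibull PAM.

Case 1 also covers double-exponential potentials with any unbounded traps, and every potential satisfying (Reg) when $-\log\mathbf P(\sigma>x)\le x^{o(1)}$. This proves the two-cities conjecture of [MPS], and confirms their second prediction within the class (Reg).

**Theorem 2 (two islands).** *For every trap law, the model localises at radius $(\log t)^7$.*

**Theorem 3.** *Suppose that $\log\sigma(0)$ is bounded and $\limsup\varrho<\infty$.*

1. *There is $c>0$ such that $\limsup_t\max_x\mu_t(x)\le1-c$ almost surely.*
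2. *If also $\liminf\varrho>0$, the model localises at every radius $k_t\to\infty$.*

Part 2 gives the almost sure concentration on two bounded islands predicted in [BKS]. Theorems 1 and 3 together show that, for double-exponential potentials in $d\le2$, complete localisation holds **if and only if $\log\sigma(0)$ is unbounded**.

We do not identify the centres through an explicit functional or derive their scaling limits. Pareto potentials, and potentials with an atom at their maximum, are outside (Reg).

### 1.3 Method and cited tools

We show that a typical path spends a long time on one island and little time on the others. Changing one potential value then changes the relative weight of two islands at an exponential rate close to $t$. A near tie among three islands therefore has probability about $t^{-2}$, which is summable.

Several ingredients come from earlier work. Classifying paths by the best island visited, and the resolvent bound in Lemma 5.1, follow [GKM, BKS, MP]. Defining levels by quantiles and using fluctuations in place of a limit law is in the spirit of [DX]. Averaging over one potential value is Wegner's idea [W]. Detours around bad clusters appear in [MP].

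We use three published results.

- **Harris's inequality** [H]. Increasing events of independent real random variables are positively correlated.
- **The van den Berg–Kesten–Reimer (BKR) inequality** [R]. On a finite product probability space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities.
- **Boundary connectivity** [K, Lemma 2.23], [T]. Call two sites $*$-adjacent if their sup-distance is one. Let $d\ge2$ and let $F$ be finite and $*$-connected. Let $\partial F$ consist of the sites outside $F$ that are $*$-adjacent to $F$ and are joined to infinity by a nearest-neighbour path avoiding $F$. Then $\partial F$ is nearest-neighbour connected.

## 2. Notation

Distances and balls $B(x,k)$ refer to the sup-norm. Paths and connectivity are nearest-neighbour unless stated otherwise. Put
$$\mathcal E(f)=-\sum f\Delta f\le2\|f\|_2^2,\qquad \|f\|_\sigma^2=\sum\sigma f^2 .$$

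For a finite set $D$ and a potential $V$, the operator $\sigma^{-1}\Delta+V$ with zero boundary values outside $D$ is self-adjoint for $\|\cdot\|_\sigma$. Its quadratic form is $\sum\sigma Vf^2-\mathcal E(f)$. Denote its eigenvalues by $\lambda^V(D)=\lambda_1^V(D)\ge\lambda^V_2(D)\ge\cdots$, with missing eigenvalues equal to $-\infty$. They increase with $D$ and $V$. We omit $V$ when $V=\xi$. Note that $\lambda(\{x\})=\xi(x)-1/\sigma(x)$.

Let $\phi_D\ge0$ be a principal eigenfunction with $\|\phi_D\|_\sigma=1$, and define the probability measures
$$m_D=\sigma\phi_D^2,\qquad \nu_D=\frac{\sigma\phi_D}{\sum\sigma\phi_D}.$$
With orthonormal eigenfunctions $\varphi_k$,
$$u^D_x(t,y):=E_x\big[e^{\int_0^t\xi(X)};X_t=y,\ X[0,t]\subset D\big]=\sigma(y)\sum_ke^{t\lambda_k(D)}\varphi_k(x)\varphi_k(y).\tag{1}$$
In particular,
$$u_x^D(t,x)\ge m_D(x)e^{t\lambda(D)}.\tag{2}$$
We also have
$$\lambda(D)\le\sum m_D\xi,\qquad \lambda^{\xi+h}(D)\ge\lambda(D)+\sum m_Dh,\qquad \lambda(D)\le\sum\nu_D\xi.\tag{3}$$
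The first two inequalities follow from the Rayleigh formula. For the third, sum $\Delta\phi_D=\sigma(\lambda(D)-\xi)\phi_D$ over $D$ and use $\sum_D\Delta\phi_D\le0$.

Adding a constant to $\xi$ does not change $\mu_t$, so assume $Q(v_0)=0$. By (Reg), $Q'(v)\ge v^{-C}$ and $0\le Q(v)\le v^C$ for large $v$. Fix $\sigma_0>0$ with $\mathbf P(\sigma(0)<\sigma_0)\le e^{-2}/(2d)$.

Fix $\varepsilon\in(0,1/100]$. Constants $c,C$ may change from line to line and do not depend on $\varepsilon$, although the meaning of "large" may. The scale $R$ always runs through the powers of $2$. Set
$$\Lambda=B(0,R),\quad s=d\log R,\quad b=(\log s)^2,\quad \ell=\lceil s^4\rceil,\quad r=\lceil s^6\rceil,\quad B=B(0,r),$$
$$\bar\xi=Q(3s)+1\le s^C,\qquad p=R^{\varepsilon-d},\qquad \delta=R^{-5\varepsilon}.$$
Define the level
$$a=\sup\{y:\mathbf P(\lambda(B)>y)\ge p\}.$$
Then $\mathbf P(\lambda(B)>a)\le p\le\mathbf P(\lambda(B)\ge a)$.

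A quantity is *negligible* if it is $O(e^{-cs^2})$. It stays negligible when multiplied by a power of $R$.

## 3. Islands

**Lemma 3.1.** *For large $R$ the following hold.*

1. *$Q(b)+1/s\le a\le\bar\xi$.*
2. *Suppose $|D|\le|B|$, $\lambda(D)\ge a$, and $\xi\le\bar\xi$ on $D$. Then some $z\in D$ has $\omega(z)>b$ and $m_D(z)\ge\theta:=1/(s\bar\xi|B|)$.*
3. *For some $\kappa=s^{-C}$, we have $\mathbf P\big(\lambda(B)\ge a+3\kappa,\ \max_B\xi\le\bar\xi\big)\ge s^{-C}p$.*

*Proof.* Let $k=\lceil b^{C}\rceil$ with $C$ large. With probability $e^{-o(s)}\ge p$, all sites of $B(0,k)$ have $\omega>3b$ and $\sigma\ge\sigma_0$. Testing with the indicator of this box then gives
$$\lambda(B)\ge Q(3b)-C/k>Q(2b)\ge Q(b)+1/s.$$
This proves the lower bound on $a$. Next, $|B|e^{-2s}\le p/2$, so the event $\{\lambda(B)\ge a,\ \max_B\omega\le2s\}$ has probability at least $p/2$. Hence $a\le\bar\xi$.

Part 2 follows from $a\le Q(b)+\bar\xi\,m_D(\omega>b)$, a consequence of (3).

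By part 2, there is a fixed $z\in B$ for which the event
$$\{\lambda(B)\ge a,\ \max_B\omega\le2s,\ \omega(z)>b,\ m_B(z)\ge\theta\}$$
has probability at least $p/(2|B|)$. Adding $1$ to $\omega(z)$ maps it to an event whose probability is $e^{-1}$ times as large. On the image, (3) gives $\lambda(B)\ge a+\theta\inf_{[b,3s]}Q'$. This proves part 3. ∎

Let $\mathcal H=\{x\in\Lambda:\omega(x)>b\}$ be the set of *high* sites, and let $G=\{x\in\Lambda:\operatorname{dist}(x,\mathcal H)\le\ell\}$. The connected components of $G$ are the *islands*. An island $I$ is *small* if its diameter is at most $r$, and *top* if $\lambda(I)>a$. Put
$$\pi_I=\mathbf P(I\text{ is top}\mid\mathcal H),\qquad S=\sum_{I\text{ small}}\pi_I .$$

Given $\mathcal H$, the variables at different sites remain independent, and $\omega(z)-b$ is standard exponential for $z\in\mathcal H$. Fix $z\in I\cap\mathcal H$. Let $\mathbf P'$ denote the law given $\mathcal H$ and all variables except $\omega(z)$. Under $\mathbf P'$, the event that $I$ is top is a half-line in $\omega(z)$. On that half-line the density of $\omega(z)$ is at most the probability of the half-line. Since $Q'\ge s^{-C}$ on $[b,2s]$, every interval $\mathcal J$ satisfies
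$$\mathbf P'\big(I\text{ top},\ \xi(z)\in\mathcal J,\ \omega(z)\le2s\big)\le s^C|\mathcal J|\,\mathbf P'(I\text{ top}).\tag{4}$$

**Lemma 3.2.** *Almost surely, the following hold for all large $R$.*

- **(G1)** *$\omega(x)+\omega(y)\le(1+\varepsilon)s$ for all distinct $x,y\in\Lambda$ within distance $r$. In particular, $\omega\le(1+\varepsilon)s$ on $\Lambda$.*
- **(G2)** *Every self-avoiding path of $\lceil s\rceil$ sites starting in $\Lambda$ contains a site with $\sigma\ge\sigma_0$.*
- **(G3)** *All islands are small.*
- **(G4)** *Both $S$ and the number of top islands are at most $R^{2\varepsilon}$.*
- **(G5)** *Every island $I$ has $\lambda_2(I)\le a$.*
- **(G6)** *Distinct top islands $I,J$ have $|\lambda(I)-\lambda(J)|\ge2\delta$.*

*Proof.* We bound each failure probability by a negative power of $R$ and apply Borel–Cantelli.

(G1) and (G2) follow from union bounds.

If (G3) fails, there is a chain of $\lceil s\rceil$ distinct high sites with consecutive distances at most $2\ell+1$. This has probability at most $|\Lambda|\big((4\ell+3)^de^{-b}\big)^{\lceil s\rceil}\le|\Lambda|e^{-2s}$.

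If $z$ lies in a small top island, then $\lambda(B(z,r))>a$. The expected number of small top islands, which equals $\mathbf ES$, is therefore at most $|\Lambda|p\le3^dR^\varepsilon$. Markov's inequality gives (G4).

For (G5), let $\psi$ be a second eigenfunction of $B$. It takes both signs. On $\{\psi>0\}$ we have $\Delta\psi^+\ge\Delta\psi$, so $\lambda(\{\psi>0\})\ge\lambda_2(B)$. The same holds for $\{\psi<0\}$. Now put $Y=\sigma(\xi-a)$. The condition $\lambda(D)>a$ says that $\sum Yf^2>\mathcal E(f)$ for some $f$ supported in $D$. Thus $\lambda_2(B)>a$ forces two disjoint occurrences of the event $\{\lambda(B)>a\}$, which is increasing and open in $Y$. Round $Y$ down to finitely many values, allowing $-\infty$, apply BKR, and pass to the limit. This gives $\mathbf P(\lambda_2(B)>a)\le p^2$. A union bound over the boxes $B(z,r)$, $z\in\Lambda$, proves (G5).

For (G6), condition on $\mathcal H$ and fix distinct small islands $I,J$. If $I$ is top and (G1) holds, some high $z\in I$ has $m_I(z)\ge\theta$. Fix all variables except $\omega(z)$. By (3), the values of $\xi(z)$ for which $m_I(z)\ge\theta$ and $|\lambda(I)-\lambda(J)|<2\delta$ lie in an interval of length $4\delta/\theta$. By (4), the conditional probability that (G1) holds and this pair violates (G6) is at most $s^C\delta\pi_I\pi_J$. On $\{S\le R^{2\varepsilon}\}$, the sum over pairs is at most $s^CR^{-\varepsilon}$. ∎

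## 4. The spatial scale at time $t$

With arbitrary traps, the distance travelled by time $t$ may be much smaller than $t$. We therefore choose the scale from the environment. Put
$$w(x)=\log\big(1+\sigma(x)(1+\xi^-(x))\big).$$
Let $\Theta(R)$ be the minimum of $\sum w$ over self-avoiding paths from $0$ to $\{|x|=R\}$, with both ends included. By (G2), $\Theta(R)\ge R/s^2$ for large $R$. Put $\beta=\varepsilon/(6d)$.

**Lemma 4.1.** *Almost surely, for large $R$, there are a path $0=y_0,\dots,y_k$ and a finite set $D\ni y_k$ such that*
$$\sum_{j<k}(1+w(y_j))\le R^{-\beta}\Theta(R/2),\qquad \lambda(D)\ge a+\kappa,\qquad m_D(y_k)\ge s^{-C}.$$

*Proof.* Let $n=\lfloor R^{1-3\beta}\rfloor$, so that $n^dp\ge R^{\varepsilon/2}/2$.

*Dimension one.* By Lemma 3.1(3) and independence of disjoint boxes, almost surely for large $R$ the interval $[0,n)$ contains a translate $D$ of $B$ with $\lambda(D)\ge a+\kappa$. Take the direct path to a maximiser of $m_D$.

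Let $\Sigma=\sum_{0\le y<n}w(y)$. Each of $[n,R/2]$ and $[-R/2,-1]$ contains at least $R^{3\beta}/4$ disjoint blocks of $n$ sites. By exchangeability, the probability that fewer than $R^{2\beta}$ blocks on a given side have $w$-sum at least $\Sigma$ is $O(R^{-\beta})$. Hence $\Sigma\le R^{-2\beta}\Theta(R/2)$ eventually. Also $n\le R^{-2\beta}\Theta(R/2)$, and the claim follows.

*Dimension $d\ge2$.* Put $\zeta=a+2\kappa$ and $Y=\sigma(\xi-\zeta)$. Call a site *open* if $Y\ge-R$, and *closed* otherwise. Call it *bad* if $w>M_0$, and *good* otherwise. Choose the constant $M_0$ so large that good sites percolate and the bad $*$-cluster of a given site has size at least $j$ with probability at most $e^{-2j}$. For large $R$, all good sites are open.

*Step 1: an open set with large eigenvalue.* On the event of Lemma 3.1(3), $f=\phi_B$ satisfies $\sum Yf^2-\mathcal E(f)\ge\kappa$ and $\sum Y^+f^2\le\bar\xi$. Therefore $\mathcal E(f)\le\bar\xi$ and $\sum_{\rm closed}f^2\le\bar\xi/R$. For $g=f\mathbf 1_{\rm open}$ we get
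$$\sum Yg^2\ge\sum Yf^2,\qquad \sqrt{\mathcal E(g)}\le\sqrt{\mathcal E(f)}+\sqrt{2\bar\xi/R}.$$
Thus $\sum Yg^2>\mathcal E(g)$, so some connected open subset of $B$ has principal eigenvalue above $\zeta$.

For a site $x$, consider two events:

- $x$ belongs to a connected open set $D\subset B(x,2r)$ with $\lambda(D)>\zeta$;
- an open path in $B(x,2r)$ joins $x$ to the face $\{y:y^{(1)}=x^{(1)}+2r\}$.

The first has probability at least $s^{-C}p$, by translation invariance. The second has probability at least $c$, because good sites percolate. Both are increasing in $Y$, so by Harris's inequality they occur together with probability at least $s^{-C}p$. By independence of disjoint boxes, almost surely for large $R$ both occur for some $x\in[0,n)^d$.

*Step 2: joining $x$ to the origin.* Let $\Gamma$ be a coordinatewise monotone path from $0$ to $x$. Let $F$ be the union of $\Gamma$ and all bad $*$-clusters within distance one of $\Gamma$. Almost surely for large $R$, each of these clusters has fewer than $s$ sites. The set $\partial F$ is connected and consists of good sites. Both $F$ and $\partial F$ lie in $\mathcal N=\{y:\operatorname{dist}(y,\Gamma)\le s+1\}$.

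Because $\Gamma$ is monotone, every axis-parallel line meets $\mathcal N$ in an interval. So every site outside $\mathcal N$ is joined to infinity outside $\mathcal N$. Consequently, a path that starts in $F$ and leaves $\mathcal N$ meets $\partial F$ before it first leaves.

Apply this to the open path from $x$ to the face. Apply it also to a fixed infinite self-avoiding path from $0$ that has only finitely many bad sites. Such a path exists because good sites percolate, and it is entirely open for large $R$. We obtain an open path from $0$ to $x$ inside $\mathcal N$. Continue it within $D$ to a maximiser of $m_D$, and erase loops. The result has at most $s^Cn$ sites.

*Step 3: deep traps on the path.* If the path contains a site with $\sigma>R^2$, stop at the first such site $y$ and replace $D$ by $\{y\}$. Since $y$ is open, $\lambda(\{y\})\ge\zeta-2/R\ge a+\kappa$. In either case, every site before the endpoint has $\sigma\le R^2$ and $\sigma\xi^-\le R$, so $w\le3\log R$ there. The total cost is at most $s^Cn\le R^{-\beta}\Theta(R/2)$. ∎

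**Proposition 4.2.** *Almost surely, $U$ is finite and continuous. Moreover, there are scales $R=R(t)\to\infty$ such that, for all large $t$,*
$$t\ge R^{1-\varepsilon},\qquad E_0\big[e^{\int_0^t\xi(X)};X[0,t]\not\subset\Lambda\big]\le1,\qquad U(t)\ge e^{t(a+R^{-\varepsilon})}.\tag{5}$$

*Proof.* By (G2) the walk does not explode. Let $R'$ be a large power of $2$. Suppose the walk first leaves $B(0,R')$ at a time $\tau\le t$, and stays in $B(0,2R')$ until time $t$. By (G1),
$$\int_0^t\xi(X)\le t(\log R')^C-\int_0^\tau(1+\xi^-(X)).$$
Given the jump chain, integrating out a holding time at $x$ in the last integral gives the factor $e^{-w(x)}$. Hence, for large $R$ and all $t$,
$$E_0\big[e^{\int_0^t\xi(X)};X[0,t]\not\subset B(0,R)\big]\le\sum_{R'\ge R}\exp\{t(\log R')^C-\Theta(R')\}.\tag{6}$$
The right side tends to zero as $R\to\infty$, locally uniformly in $t$. This proves finiteness and continuity of $U$ and of each $u(\cdot,x)$.

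Let $R(t)$ be twice the largest $R'$ with $\Theta(R')<t(R')^{\beta/2}$. Then $R(t)\to\infty$. The first bound in (5) follows from the lower bound on $\Theta$, and the second follows from (6).

The path in Lemma 4.1 now has cost, and hence length $k$, at most $tR^{-\beta/2}$. Require the walk to follow it and to leave each $y_j$, $j<k$, within time $1/(1+\xi^-(y_j))$. Since $1-e^{-1/x}\ge1/(1+x)$, step $j$ has probability at least $e^{-w(y_j)}/(2d)$. It contributes a factor of at least $e^{-1}$ to the exponential weight. Applying (2) at $y_k$ gives
$$\log U(t)\ge(t-k)(a+\kappa)-CtR^{-\beta/2}-C\log s\ge t(a+R^{-\varepsilon}).\qquad∎$$

## 5. Spectral estimates

Sections 5 and 6 are deterministic. We assume that $R$ is large and that (G1)–(G6) hold.

By (G2), each $x\in\Lambda$ is within $s$ steps, in the first coordinate direction, of a site with $\sigma\ge\sigma_0$. Cauchy–Schwarz along these segments gives, for $f$ supported in $\Lambda$,
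$$\|f\|_2^2\le Cs^2\big(\|f\|_\sigma^2+\mathcal E(f)\big).\tag{7}$$
This inequality replaces a lower bound on $\sigma$.

**Lemma 5.1.** *Let $D\subset\Lambda$, $V\le\bar\xi$, $0<\eta\le1$ and $\zeta\ge\max(0,\lambda^V(D)+\eta)$. There is a function $\psi$, zero outside $D$, such that $1\le\psi\le R^d/\eta$ and $(\sigma^{-1}\Delta+V)\psi\le\zeta\psi$ on $D$. Consequently,*
$$e^{\int_0^t(V(X)-\zeta)}\,\psi(X_t)\,\mathbf 1\{X[0,t]\subset D\}$$
*is a supermartingale, and*
$$E_x\big[e^{\int_0^tV(X)};X[0,t]\subset D\big]\le R^d\eta^{-1}e^{\zeta t}.$$

*Proof.* Let $A=-\Delta+\sigma(\zeta-V)$ on $\ell^2(D)$. Then $(f,Af)\ge\eta\|f\|_\sigma^2$ and $\mathcal E(f)\le(f,Af)+\bar\xi\|f\|_\sigma^2$. By (7), $\|A^{-1}\|\le s^C/\eta$.

The matrix $A$ is positive definite with nonpositive off-diagonal entries, so $A^{-1}$ has nonnegative entries. The diagonal entries $1+\sigma(\zeta-V)$ of $A$ are positive, so $A\mathbf 1_D\ge-1$. Therefore $\psi=\mathbf 1_D+A^{-1}\mathbf 1_D$ satisfies $A\psi\ge0$ and $1\le\psi\le1+|D|^{1/2}s^C/\eta\le R^d/\eta$. ∎

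**Lemma 5.2.** *Let $D\subset\Lambda$ and $V\le\xi$.*

1. *Let $\phi$ be an eigenfunction on $D$ with eigenvalue $\lambda\ge a$ and $\|\phi\|_\sigma=1$. Then $\|\phi\|_2\le s^C$, and both $|\phi|$ and $\sigma|\phi|$ are negligible outside $G$.*
2. *If $k\in\{1,2\}$ and $\lambda_k^V(D)\ge a$, then $\lambda_k^V(D)-\lambda_k^V(D\cap G)$ is negligible.*

*Proof.* Since $\lambda\ge0$, we have $\mathcal E(\phi)\le\bar\xi$, and (7) bounds $\|\phi\|_2$. On $D\setminus\mathcal H$ we have $\lambda-V\ge1/s$, so there
$$|\phi(y)|\le\frac1{1+\sigma(y)/s}\cdot\frac1{2d}\sum_{y'\sim y}|\phi(y')|.$$
Iterate this along a simple random walk stopped on $\mathcal H\cup D^c$. By (G2), a path that reaches $\mathcal H$ from distance at least $\ell$ first visits at least $\lfloor\ell/\lceil s\rceil\rfloor$ sites with $\sigma\ge\sigma_0$. Hence $\phi(y)$ is negligible when $\operatorname{dist}(y,\mathcal H)\ge\ell$. For $y\in D\setminus G$ this applies to $y$ and to its neighbours, and $\sigma(y)|\phi(y)|\le s|\Delta\phi(y)|$. This proves part 1.

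For part 2, let $f$ be a unit vector in the span of the first $k$ eigenfunctions, and let $g=f\mathbf 1_G$. By part 1, $\|f-g\|_\sigma$ and $\mathcal E(g)-\mathcal E(f)$ are negligible. With $\lambda=\lambda_k^V(D)$ we have $V<\lambda$ on $D\setminus G$, so
$$\sum\sigma(V-\lambda)g^2\ge\sum\sigma(V-\lambda)f^2\ge\mathcal E(f).$$
The Rayleigh quotient of $g$ is therefore at least $\lambda$ minus a negligible term. The min–max principle finishes the proof. ∎

List the islands with $\lambda(I)\ge a+3\delta$ as $I_1,\dots,I_N$, in decreasing order of eigenvalue. Define
$$K_i=\{x\in I_i:m_{I_i}(x)\ge2/R\},\qquad D_i=\Lambda\setminus\bigcup_{j<i}K_j .$$
For $i\le N$, write $\gamma_i=\lambda(D_i)$, and write $\phi_i,m_i,\nu_i$ for $\phi_{D_i},m_{D_i},\nu_{D_i}$.

**Lemma 5.3.** *We have $\lambda(D_{N+1})\le a+4\delta$. For $i\le N$:*

1. *$\lambda_2(D_i)$ and $\lambda(D_{i+1})$ are at most $\gamma_i-\frac32\delta$;*
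2. *$\|\phi_i-\phi_{I_i}\|_\sigma$, $m_i(I_i^c)$ and $\nu_i(I_i^c)$ are negligible;*
3. *$m_i\ge R^{-1}$ and $\sigma\ge R^{-2}$ on $K_i$.*

*Proof.* A unit vector supported in $I_j\setminus K_j$ has squared inner product at most $2|B|/R$ with $\phi_{I_j}$. By (G5),
$$\lambda(I_j\setminus K_j)\le a+2\bar\xi|B|/R\le a+\delta.$$
The operator on $D_i\cap G$ is a direct sum over islands. By (G5) and (G6), its top eigenvalue is $\lambda(I_i)$, and both $\lambda_2(D_i\cap G)$ and $\lambda(D_{i+1}\cap G)$ are at most $\lambda(I_i)-2\delta$. Also $\lambda(D_{N+1}\cap G)\le a+3\delta$. Since $\gamma_i\ge\lambda(I_i)$, Lemma 5.2 gives part 1 and the bound on $\lambda(D_{N+1})$.

By the proof of Lemma 5.2, the Rayleigh quotient of $\phi_i\mathbf 1_G$ is at least $\lambda(I_i)$ minus a negligible term. The spectral gap $2\delta$ then shows that $\|\phi_i-\phi_{I_i}\|_\sigma$ is negligible. This gives the claims about $m_i$. On $K_i$ it follows that $\sigma=m_i/\phi_i^2\ge R^{-2}$.

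It remains to treat $\nu_i$. Its normalising constant satisfies $\sum\sigma\phi_i\ge1/\|\phi_i\|_\infty\ge s^{-C}$, so $\nu_i(G^c)$ is negligible by Lemma 5.2. Let $f=\phi_i\mathbf 1_{G\setminus I_i}$. The eigenvalue equation gives
$$\mathcal E(f)=\sum\sigma(\xi-\gamma_i)f^2+\sum f\,\Delta(\phi_i-f).$$
The first sum is at most $\bar\xi\, m_i(I_i^c)$. Distinct islands are not adjacent, so each term of the second sum contains a value of $\phi_i$ outside $G$. Thus $\mathcal E(f)$ is negligible, and by (7) so is $\|f\|_2$.

For $y\in D_i\cap G\setminus I_i$, the eigenvalue equation reads
$$\sigma(y)\phi_i(y)\big(\gamma_i-\lambda(\{y\})\big)=\frac1{2d}\sum_{y'\sim y}\phi_i(y').$$
The right side is negligible, and $\lambda(\{y\})\le\lambda(D_{i+1})\le\gamma_i-\delta$. So $\sigma(y)\phi_i(y)$ is negligible. ∎

**Lemma 5.4.** *For $x\in K_i$ there is $c_x>0$ such that, for all $t\ge0$,*
$$\big\|c_x^{-1}e^{-\gamma_it}u_x^{D_i}(t,\cdot)-\nu_i\big\|_1\le R^Ce^{-\delta t}.$$

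*Proof.* Take $c_x=\phi_i(x)\sum\sigma\phi_i$, and let $\chi(t,\cdot)$ be the difference to be bounded. In (1), Cauchy–Schwarz bounds the sum of the terms with $k\ge2$ by $e^{(\gamma_i-3\delta/2)t}\sqrt{\sigma(y)/\sigma(x)}$. Hence, for $y\in K_i$,
$$|\chi(t,y)|\le\frac{e^{-3\delta t/2}\,\nu_i(y)}{\sqrt{m_i(x)m_i(y)}}\le Re^{-3\delta t/2}\nu_i(y).$$

On $D_{i+1}=D_i\setminus K_i$, the function $\chi$ solves $\partial_t\chi=\Delta(\chi/\sigma)+(\xi-\gamma_i)\chi$ with initial value $-\nu_i$. Regard the terms coming from $K_i$ as a source. Since $\sigma\ge R^{-2}$ on $K_i$, the source has $\ell^1$-norm at most $R^3e^{-3\delta t/2}$. By Lemma 5.1, the semigroup of this equation on $D_{i+1}$ has $\ell^1$ operator norm at most $2R^d\delta^{-1}e^{-\delta t}$. Duhamel's formula gives the claim. ∎

## 6. A typical path uses one island

Let $\Pi_t$ be the path measure with density $e^{\int_0^t\xi(X)}/U(t)$ relative to the law of $X$ started at $0$. Let $L_t(x)$ be the time spent at $x$ up to time $t$.

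**Proposition 6.1.** *Suppose that (5) holds, and put $T_0=tR^{-10\varepsilon}$. There are disjoint path events $\Omega_1,\dots,\Omega_N$, with probabilities $q_i=\Pi_t(\Omega_i)$, such that the following hold.*

1. *On $\Omega_i$ the path stays in $\Lambda$, some $z\in I_i\cap\mathcal H$ has $L_t(z)\ge2tR^{-5\varepsilon}$, and every $y\notin I_i$ has $L_t(y)\le2T_0$.*
2. *$\|\mu_t-\sum_iq_i\nu_i\|_1\le1/t$.*
3. *$U(t')\ge U(t)/2$ for all $t'\ge t$.*

*Proof.* Call an event *rare* if its $\Pi_t$-probability is at most $t^Ce^{-\delta T_0/4}$. Since $R\le t^2$, we have $\delta T_0\ge t^{2/3}$.

*Step 1: classification.* By (5), leaving $\Lambda$ is rare. By Lemmas 5.1 and 5.3, staying in $D_{N+1}$ has probability at most $R^d\delta^{-1}e^{t(5\delta-R^{-\varepsilon})}$, so it is rare. Let $\tau_i$ be the hitting time of $K_i$. The remaining paths are partitioned into the classes
$$\mathcal C_i=\{X[0,t]\subset D_i,\ \tau_i\le t\},\qquad i\le N.$$

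*Step 2: one large local time.* Let $\mathcal H^*$ be the set of high sites in top islands, so $|\mathcal H^*|\le R^{2\varepsilon}|B|$. Let $V=Q(b)$ on $\mathcal H^*$ and $V=\xi$ elsewhere. Then $\lambda^V(G)\le a$, so $\lambda^V(\Lambda)\le a+\delta$ by Lemma 5.2. By Lemma 5.1, the paths in $\Lambda$ that spend time at most $tR^{-2\varepsilon}$ in $\mathcal H^*$ have probability at most
$$R^d\delta^{-1}\exp\{t(2\delta+\bar\xi R^{-2\varepsilon}-R^{-\varepsilon})\}.$$
So, outside a rare event, some $z\in\mathcal H^*$ has $L_t(z)\ge2tR^{-5\varepsilon}$.

*Step 3: local times before $\tau_i$.* Fix $i$, and define
$$\Phi_x(t')=E_x\big[e^{\int_0^{\tau_i}(\xi(X)-\gamma_i)};\tau_i\le t',\ X[0,\tau_i]\subset D_i\big].$$
This is nondecreasing in $t'$ and vanishes for $t'<0$. By (2) and Lemma 5.3(3),
$$U(t)\ge R^{-1}e^{\gamma_it}\Phi_0(t).\tag{8}$$
For $y\in D_{i+1}$, let $\Phi^y$ be the expectation defining $\Phi_0(t)$, further restricted to $\{L_{\tau_i}(y)>T_0\}$. We claim that
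$$\Phi^y\le e^{-\delta T_0}\Phi_0(t).\tag{9}$$

Let $\tau'$ be the hitting time of $y$, and let $\tau''=\inf\{t':L_{t'}(y)>T_0\}$. When $\tau''$ is finite, we have $X_{\tau''}=y$ and $\tau''\ge T_0$. Optional stopping in Lemma 5.1, with $D=D_{i+1}$ and $\zeta=\gamma_i-\delta$, gives
$$E_y\big[e^{\int_0^{\tau''}(\xi(X)-\gamma_i)};\tau''<\infty,\ X[0,\tau'']\subset D_{i+1}\big]\le e^{-\delta T_0}.$$
Now apply the strong Markov property at $\tau''$, use $\Phi_y(t-\tau'')\le\Phi_y(t-\tau')$, and apply the strong Markov property at $\tau'$. This yields
$$\Phi^y\le e^{-\delta T_0}E_0\big[e^{\int_0^{\tau'}(\xi(X)-\gamma_i)}\Phi_y(t-\tau');\tau'\le t,\ X[0,\tau']\subset D_{i+1}\big]\le e^{-\delta T_0}\Phi_0(t),$$
which proves (9).

Bound the part of the path after $\tau_i$ by Lemma 5.1 with $\eta=1/t$. Together with (8) and (9), this gives
$$\Pi_t\big(\mathcal C_i,\ L_{\tau_i}(y)>T_0\big)\le eR^{d+1}t\,e^{-\delta T_0}.$$
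The union of these events over $i$ and $y$ is rare.

*Step 4: time outside $I_i$ after $\tau_i$.* Let $V=\xi+\frac\delta2\mathbf 1_{I_i^c}$. For a unit vector $f$ on $D_i$, with component $f^\perp$ orthogonal to $\phi_i$,
$$\|f\mathbf 1_{I_i^c}\|_\sigma^2\le2m_i(I_i^c)+2\|f^\perp\|_\sigma^2.$$
The spectral gap in Lemma 5.3 therefore gives $\lambda^V(D_i)\le\gamma_i+\delta m_i(I_i^c)\le\gamma_i+\delta/R$. By Lemma 5.1 and (8), the paths in $\mathcal C_i$ that spend more than $T_0$ outside $I_i$ during $[\tau_i,t]$ have probability at most
$$eR^{d+1}t\exp\{\delta t/R-\delta T_0/2\}.$$
The union of these events over $i$ is rare.

*Step 5: conclusion.* Let $\Omega_i$ be $\mathcal C_i$ with the rare events above removed. On $\Omega_i$, all local times outside $I_i$ are at most $2T_0$. The site $z$ from Step 2 must therefore lie in $I_i$, which proves part 1.

On $\Omega_i$ we also have $t-\tau_i\ge L_t(z)-T_0\ge T_0$. Thus
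$$\Omega_i\subset\mathcal C_i':=\mathcal C_i\cap\{\tau_i\le t-T_0\}.$$
By the strong Markov property at $\tau_i$ and Lemma 5.4, the law of $X_t$ under $\Pi_t(\cdot\mid\mathcal C_i')$ is within $R^Ce^{-\delta T_0}$ of $\nu_i$. Since the complement of $\bigcup_i\Omega_i$ is rare, part 2 follows.

Finally, for $t'\ge t$ the events $\{X[0,t']\subset D_i,\ \tau_i\le t-T_0\}$ are disjoint. By Lemma 5.4, the $i$-th of them contributes $(1+o(1))e^{\gamma_i(t'-t)}U(t)\Pi_t(\mathcal C_i')$ to $U(t')$, uniformly in $i$ and $t'$. Since $\gamma_i\ge0$, part 3 follows. ∎

## 7. Ties are unlikely

Let $k\in\{1,2\}$ and let $n$ be an integer. Consider scales $R_0\le R\le n^2$, where $R_0$ is a deterministic constant beyond which (4) holds. Put $M=nR^{-5\varepsilon}$. For distinct sites $z_0,\dots,z_k$, define the path events
$$A_i=\{L_n(z_i)\ge M,\ \ L_n(z_j)\le M/10\text{ for all }j\ne i\}.$$

Say that there is a **$k$-tie at $n$** if, for some such $R$, we have $S\le R^{2\varepsilon}$ and there are high sites $z_0,\dots,z_k$ in distinct small top islands with $\omega(z_i)\le2s$ and
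$$\Pi_n(A_i)\ge e^{-n^\varepsilon}\qquad(0\le i\le k).\tag{10}$$

**Lemma 7.1.** *For large $n$, a $k$-tie at $n$ has probability at most $n^{-k+35\varepsilon}$.*

*Proof.* Fix $R$ and condition on $\mathcal H$. Fix distinct small islands $J_0,\dots,J_k$ and high sites $z_i\in J_i$. Condition further on all variables except $\omega(z_1),\dots,\omega(z_k)$. Let $W_i=E_0[e^{\int_0^n\xi(X)};A_i]$. Under (10), $|\log(W_i/W_0)|\le n^\varepsilon$.

Suppose that two values of $(\xi(z_1),\dots,\xi(z_k))$ both satisfy (10), and let $h$ be their sup-distance. Order them so that some coordinate $i\ge1$ increases by $h$ from the first to the second. Then $\log W_i$ increases by at least $hM-hM/10$, whereas $\log W_0$ increases by at most $2hM/10$. Hence $0.7hM\le2n^\varepsilon$.

All values satisfying (10) therefore lie in a product of intervals of length $3n^\varepsilon/M$. Apply (4) to each of $z_1,\dots,z_k$ and average over the other variables. Given $\mathcal H$, these sites form a tie with probability at most
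$$s^C(n^\varepsilon/M)^k\,\pi_{J_0}\cdots\pi_{J_k}.$$
On $\{S\le R^{2\varepsilon}\}$, the sum over islands and sites is at most $s^Cn^{-k+k\varepsilon}R^{(7k+2)\varepsilon}$. Summing over the powers of two $R\le n^2$ proves the lemma. ∎

**Proposition 7.2.** *Almost surely, for all large $t$ and with $R=R(t)$, the measure $\mu_t$ is within $O(t^{-1/2})$ in $\ell^1$ of a convex combination of at most two of the $\nu_i$. One $\nu_i$ suffices unless there is a $1$-tie at $\lfloor t\rfloor$. The number of integers $n\le T$ with a $1$-tie is almost surely $O(T^{36\varepsilon})$.*

*Proof.* The indices with $q_i<1/t$ carry total weight at most $R^{2\varepsilon}/t\le t^{-1/2}$.

Suppose that $k+1$ indices have $q_i\ge1/t$, and let $n=\lfloor t\rfloor$. By (5), $R\le n^2$. For each of these indices choose $z_i\in I_i\cap\mathcal H$ with
$$\Pi_t\big(\Omega_i,\ L_t(z_i)\ge2tR^{-5\varepsilon}\big)\ge t^{-2}.$$
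The paths in this event belong to $A_i$, because $2tR^{-5\varepsilon}-1\ge M$ and $2T_0\le M/10$. They gain a factor of at most $e^{\bar\xi}$ during $[n,t]$. Also $U(t)\ge U(n)/2$, by Proposition 6.1(3) applied at time $n$ and scale $R(n)$. Therefore
$$\Pi_n(A_i)\ge\tfrac12t^{-2}e^{-\bar\xi}\ge e^{-n^\varepsilon}.$$
So there is a $k$-tie at $n$.

By Lemma 7.1 and Borel–Cantelli, there are almost surely only finitely many $2$-ties. This proves the first two claims. The sum $\sum_nn^{-36\varepsilon}\mathbf 1\{1\text{-tie at }n\}$ has finite mean, which proves the third. ∎

**Proof of Theorem 2.** Each $\nu_i$ gives all but negligible mass to $I_i$, whose diameter is at most $r\le(\log t)^7$. Proposition 7.2 gives (a), and together with Lemma 7.1 it gives (b). Letting $\varepsilon\downarrow0$ along a sequence gives (c). ∎

## 8. The shape of an island

### Proof of Theorem 1

Put $v=(1-2\varepsilon)s$ and $\eta=\varepsilon/4$. We first show that
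$$a\ge Q(v)\quad\text{for large }R.\tag{11}$$
It suffices to find an event of probability at least $e^{-(1+2\eta)v-o(v)}$ on which $\lambda(B)>Q(v)$, since this probability exceeds $p$. By (Reg),
$$Q((1+\eta)v)-Q(v)\ge\eta\varrho(v)/C_0 .$$

In case 1, take the event $\{\omega(0)>(1+\eta)v,\ \sigma(0)>C_0/(\eta\varrho(v))\}$. On it $\lambda(\{0\})>Q(v)$, and by hypothesis it has the required probability.

In case 2, recurrence of $\mathbb Z^d$ gives finitely supported functions $0\le f\le1$ with $f(0)=1$ and arbitrarily small energy. Fix one such that $\mathcal E(f)<\sigma_0\eta\varrho(v)/(2C_0)$ for all large $v$, and let $k$ be the size of its support. By (Reg), $Q(v)-Q(\eta v/k)\le C'\varrho(v)$ for some $C'=C'(\eta,k)$. Require that:

- $\omega(0)>(1+\eta)v$ and $\sigma(0)\ge\sigma_0$;
- $\omega>\eta v/k$ and $\sigma<\sigma_0\eta/(2C_0C'k)$ at the other sites of the support.

This event has probability at least a positive constant times $e^{-(1+2\eta)v}$. On it,
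$$\sum\sigma(\xi-Q(v))f^2\ge\frac{\sigma_0\eta\varrho(v)}{2C_0}>\mathcal E(f).$$
This proves (11) in both cases.

By (11) and (3), each $I_i$ contains a site $z$ with $\omega(z)>(1-2\varepsilon)s$. By (G1), its other sites have $\omega\le3\varepsilon s\le s/2$. The last inequality in (3) now gives
$$Q((1-2\varepsilon)s)\le\sum\nu_i\xi\le Q((1+\varepsilon)s)-\nu_i(I_i\setminus\{z\})\big(Q(s)-Q(s/2)\big).$$
By (Reg), $\nu_i(I_i\setminus\{z\})\le6C_0^2\varepsilon$. Hence $\nu_i(z)\ge1-6C_0^2\varepsilon-o(1)$, uniformly in $i$. Apply Proposition 7.2 and Lemma 7.1, and let $\varepsilon\downarrow0$ along a sequence. This gives (a), (b) and (c) at radius $0$.

By (a), $\liminf_t\max_x\mu_t(x)\ge1/2$. If the inequality were strict, continuity in $t$ would force the maximiser to be eventually constant. But a fixed site $x$ lies in a small top island at scale $R$ with probability at most $p$, and this is summable in $R$. So almost surely $\mu_t(x)\to0$ for every $x$, a contradiction. ∎

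### Proof of Theorem 3

Let $\underline\sigma>0$ and $\bar\sigma<\infty$ be the essential infimum and supremum of $\sigma(0)$. For large $v\le v'$ we have $Q(v')-Q(v)\le C\log(v'/v)$.

*Part 1.* Put $A=Q(s)-1/\bar\sigma$, and let $0<\alpha\le1/4$. The event
$$\omega(0)>(1-\alpha-2\varepsilon)s,\qquad\omega(e_1)>\alpha s,\qquad1/\sigma(0)<1/\bar\sigma+\varepsilon$$
has probability at least $p$ for large $R$. On it, consider the symmetrised operator $\sigma^{-1/2}\Delta\sigma^{-1/2}+\xi$ on $\{0,e_1\}$. Its off-diagonal entry is at least $1/(2d\bar\sigma)$. Its diagonal entries are at least $A-C(\alpha+\varepsilon)$ and $A-C\log(1/\alpha)$. Testing with the vector $(1,c/\log(1/\alpha))$ gives
$$a\ge A-C(\alpha+\varepsilon)+c/\log(1/\alpha).$$
Fix $\alpha$ small. Then $a\ge A+c_1$ for some $c_1>0$ and all small $\varepsilon$.

On the other hand, let $z$ maximise $\nu_i$. The eigenvalue equation at $z$ and (G1) give
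$$a\le\gamma_i=\xi(z)-\frac1{\sigma(z)}+\frac1{2d}\sum_{y\sim z}\frac{\nu_i(y)}{\sigma(y)\nu_i(z)}\le A+C\varepsilon+\frac{1-\nu_i(z)}{\underline\sigma\,\nu_i(z)}.$$
For small $\varepsilon$, it follows that $\max\nu_i\le1-c$ for every $i$. Proposition 7.2 finishes the proof of part 1.

*Part 2.* Now also $Q(v')-Q(v)\ge c\log(v'/v)$. Testing with a single site shows that $a\ge Q(s/2)-1/\underline\sigma$. We may therefore fix $\alpha\in(0,1/2)$ with $Q(\alpha s)\le a-2$. Call $x$ a *summit* if $\omega(x)>\alpha s$, and let $n_0=\lceil3/\alpha\rceil$.

Outside an event of probability $e^{-2s}$, the box $B$ has at most $n_0$ summits and $\max_B\omega\le3s$. If in addition $\lambda(B)>a-\eta$ with $\eta\le1$, then (3) shows that the summits have $m_B$-mass at least $c$. Adding $C_1\eta s$ to $\omega$ at each summit then raises $\lambda(B)$ above $a$, provided $C_1$ is a large constant and $C_1\eta\le1$. Summing over the possible sets of summits gives
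$$\mathbf P(\lambda(B)>a-\eta)\le s^Ce^{n_0C_1\eta s}p+e^{-2s}\le e^{-(1-\alpha/2)s},$$
for a small fixed $\eta$ and all small $\varepsilon$.

Whether $x$ is a summit is independent of $\lambda(B(x,r)\setminus\{x\})$. A union bound and Borel–Cantelli therefore show that, almost surely for large $R$, every island $I$ has at most $n_0$ summits and
$$\lambda(I\setminus\{x\})\le a-\eta\quad\text{for every summit }x\in I.\tag{12}$$

Let $I$ be a top island. Away from its summits, $\phi_I$ is at most $(1+\underline\sigma)^{-1}$ times its average over neighbours. Hence $\phi_I(y)\le Ce^{-c\,\mathrm{dist}(y,\,\text{summits of }I)}$. Truncating as in Lemma 5.2(2), we find a constant $k$ such that the $k$-neighbourhood of the summits in $I$ has principal eigenvalue above $a-\eta$. One connected component of this neighbourhood has the same eigenvalue, and its diameter is at most $n_0(2k+1)$. By (12), that component contains every summit of $I$.

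Thus $\phi_I(y)\le Ce^{-c|y-z|}$ for some $z\in I$. By Lemma 5.3(2) and the boundedness of $\log\sigma$, each $\nu_i$ gives mass at most $Ce^{-ck_t}+o(1)$ to the complement of some ball of radius $k_t$. Proposition 7.2 and Lemma 7.1 now give (a), (b) and (c) as before. ∎
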